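# Coresets for Capacitated Clustering via Random Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coreset for capacitated clustering is a small weighted set with almost the same assignment cost as the input, for all centers and all prescribed cluster sizes. Prabhu, Schwiegelshohn, Shyam and Waingarten proved that capacitated $k$-median ($z=1$) and $k$-means ($z=2$) have coresets of size $O(k\varepsilon^{-2}\log N)$ in $N$-point metrics and $\widetilde O(k\varepsilon^{-2-2z})$ in Euclidean space.

We give a short proof of both theorems with a single algorithm: pair up points, move weight within each pair in a random direction, and repeat. The analysis differentiates the optimal cost while the weight is moving. It uses only basic linear programming and Hoeffding's inequality for random signs. In Euclidean space it gives size $O(k\varepsilon^{-4}\log(2k/\varepsilon))$ for both objectives.

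**Statement on AI Use.** This paper, including its proofs, was written by an AI model.

## 1 Introduction

A coreset replaces a large point set $P$ by a few weighted points on which every candidate solution has the same cost up to a factor $1\pm\varepsilon$. In $k$-median and $k$-means, a solution assigns the points to $k$ centers, and each point pays its distance or its squared distance. Without constraints on the assignment, the optimal coreset sizes in finite metrics and Euclidean space are known up to logarithmic factors [CSS21, CLSS22, HHLX26, PSS26].

In capacitated clustering, a solution also prescribes how much weight each center receives. Its cost is then the value of a transportation problem. Earlier sampling constructions had size at least quadratic in $k$ [CL19, BCJ+22, HLLW25]. Prabhu, Schwiegelshohn, Shyam and Waingarten [PSSW26] reduced this to near-linear by proving concentration for the dual of the transportation problem.

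Their proof has many parts, especially for $k$-means. In finite metrics it decomposes the input into rings, truncates the costs, bounds a variance by a duality gap, and builds nets of dual vectors at each scale of allowed error. In Euclidean space it uses a second sampler with rescaled weights, pseudo-dimension, Warren's theorem, terminal embeddings [NN19], and an earlier capacitated coreset as a black box.

Prabhu, Schwiegelshohn and Shyam [PSS26] then introduced balanced-pair sampling, which needs neither rings nor rescaling, and determined the Euclidean sizes up to logarithmic factors. As outlined in Sections 1–5 of that paper, the analysis combines variance bounds with covering numbers, uses terminal embeddings, and treats finite metrics through pseudo-dimension. We ask:

> Can the theorems of [PSSW26] be proved from first principles, by one argument for both objectives?

### 1.1 Our Results

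We show that they can. The first result is Theorem 1.1 of [PSSW26].

**Theorem 1.1.** *Capacitated $k$-median and $k$-means in $N$-point metrics have $\varepsilon$-coresets of size $O(k\varepsilon^{-2}\log N)$.*

The second result implies Theorem 1.2 of [PSSW26].

**Theorem 1.2.** *Capacitated $k$-median and $k$-means in Euclidean space of any dimension have $\varepsilon$-coresets of size $O(k\varepsilon^{-4}\log(2k/\varepsilon))$.*

Theorems 4.1 and 5.1 below include the failure probability, and imply all four detailed statements of [PSSW26] (Theorems 4.1, 5.1, 6.1 and 7.1 there). The coreset is a subset of the input with integer weights. The algorithm computes one constant-factor approximate clustering and then performs $O(|P|)$ arithmetic operations.

Our contribution is the proof. It needs no rings, sensitivities, truncation, variance–gap estimate, cover of the dual vectors, pseudo-dimension, dimension reduction, or earlier coreset. Up to logarithmic factors, the improved $k$-means bound in Theorem 1.2 is already in [PSS26]. We do not recover that paper's sharper bounds for $k$-median or for small $\varepsilon$.

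| Reference | $k$-median | $k$-means |
|---|---|---|
| [HLLW25] | $\widetilde O(k^2\varepsilon^{-4})$ | $\widetilde O(k^2\varepsilon^{-6})$ |
| [PSSW26] | $\widetilde O(k\varepsilon^{-4})$ | $\widetilde O(k\varepsilon^{-6})$ |
| [PSS26] | $\widetilde O(k\varepsilon^{-2}\min\{\sqrt k,\varepsilon^{-1}\})$ | $\widetilde O(k\varepsilon^{-2}\min\{k,\varepsilon^{-2}\})$ |
| This paper | $O(k\varepsilon^{-4}\log(2k/\varepsilon))$ | $O(k\varepsilon^{-4}\log(2k/\varepsilon))$ |

*Table 1: Sizes of capacitated coresets in Euclidean space.*

## 2 Preliminaries and Definitions

**Notation.** Let $(X,d)$ be a metric space and let $P\subseteq X$ have $n$ points. An *instance* is a function $w:P\to\mathbb R_{\ge0}$ of total weight $n$. Its *size* is the size of its support. We identify $P$ with the all-ones instance. The notation $a\lesssim b$ means $a=O(b)$.

**The Objective with Cardinality Constraints.** Fix $z\in\{1,2\}$, centers $C=(c_1,\dots,c_k)\in X^k$, and a *demand vector* $h\in\mathbb R^k_{\ge0}$ with $\sum_i h_i=n$. If $w$ vanishes outside $S\subseteq P$, then $\operatorname{cost}_w(C,h)$ is the common value of the following linear programs.

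$$
\textbf{Primal:}\quad \min_{x\ge 0}\ \sum_{p\in S,\,i\in[k]}x_{p,i}\,d(p,c_i)^z
\quad\text{s.t.}\quad \sum_i x_{p,i}=w(p)\ \ \forall p,\qquad \sum_p x_{p,i}=h_i\ \ \forall i.
$$

$$
\textbf{Dual:}\quad \max_{u\in\mathbb R^S,\ \beta\in\mathbb R^k}\ \sum_{p\in S}w(p)u_p-h\cdot\beta
\quad\text{s.t.}\quad u_p\le d(p,c_i)^z+\beta_i\ \ \forall p,i.
$$

Besides strong duality, we use two textbook facts [Sch86]. If $x$ and $(u,\beta)$ are optimal and $x_{p,i}>0$, then the dual constraint for $(p,i)$ is tight (complementary slackness). A linear function bounded above on a nonempty polyhedron containing no line attains its maximum at a vertex.

Minimizing over $h$ gives the unconstrained cost:
$$\min_h\operatorname{cost}_w(C,h)=\sum_p w(p)\,d(p,C)^z.\tag{1}$$
We write $\mathrm{OPT}(w)$ for the infimum of (1) over $C\in X^k$.

**Coresets.**

**Definition 2.1.** An instance $w'$ is an *$\varepsilon$-coreset* of $w$ if $|\operatorname{cost}_{w'}(C,h)-\operatorname{cost}_w(C,h)|\le\varepsilon\operatorname{cost}_w(C,h)$ for all $C\in X^k$ and all demand vectors $h$.

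**Reduction to $k$-means.** If $d$ is a metric, then so is $\sqrt d$, and $k$-median for $d$ is exactly $k$-means for $\sqrt d$. *We therefore take $z=2$ from now on.* For Euclidean $k$-median we also use the following case of a theorem of Schoenberg [Sch37], with its standard proof.

**Claim 2.2.** *There is a map $\varphi$ from $\mathbb R^D$ to a real Hilbert space with $\|\varphi(p)-\varphi(q)\|^2=\|p-q\|$ for all $p,q$.*

*Proof.* Consider square-integrable functions of $(g,t)$, where $g\in\mathbb R^D$ has the standard Gaussian measure and $t\in\mathbb R$ has Lebesgue measure. Let $\varphi(p)(g,t)=(\pi/2)^{1/4}\big(\mathbf 1[t\le\langle g,p\rangle]-\mathbf 1[t\le0]\big)$. Integrating over $t$ gives $\|\varphi(p)-\varphi(q)\|^2=\sqrt{\pi/2}\;\mathbb E|\langle g,p-q\rangle|=\|p-q\|$. ∎

## 3 Technical Overview

### 3.1 The Random Pairing Algorithm

Suppose the current instance $w$ has $s$ points. In a constant-factor approximate solution, at least half of them contribute $O(\mathrm{OPT}/s)$ each. We pair these points within their clusters. In each pair we move an amount equal to the smaller weight, in a random direction. The resulting instance $w'$ has the same total weight and a constant fraction fewer points. The errors of successive rounds are bounded by a geometric series, so it suffices to study one round.

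### 3.2 Assignment Cost Preservation via Interpolation

Fix $C$ and $h$, and let $F(t)$ be the cost of $(1-t)w+tw'$. By duality, $F'(t)$ is a signed sum whose coefficients come from an optimal dual solution at time $t$. We may take this solution to be a vertex of the dual polyhedron. There are at most $s^{2k}$ vertices, and they do not depend on the weights or demands. A union bound therefore controls all these sums by the norms of their coefficient vectors.

The main difficulty for $k$-means is that a coefficient is large when its points are served from far away. For an *optimal* dual solution, however, complementary slackness shows that $F(t)$ already pays for these distances, because every point still has a $1-t$ fraction of its weight. This gives
$$|F'(t)|\lesssim\theta\sqrt{\frac{F(0)F(t)}{1-t}},\qquad\text{where }\theta\approx\sqrt{\frac{k\log N}{s}}.$$
The singularity at $t=1$ is integrable, so $F(1)=(1\pm O(\theta))F(0)$.

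The idea of applying concentration to dual solutions is from [PSSW26]. The interpolation, with its factor $(1-t)^{-1/2}$, adapts Peyre's comparison of the quadratic Wasserstein distance with a negative Sobolev norm [Pey18].

### 3.3 Euclidean Spaces

Here we must replace the possible centers by a finite set. Since demands are prescribed, adding a constant to all costs of one center changes the cost of every assignment by the same amount. It therefore suffices to approximate squared distances up to an additive constant. A greedy walk of at most $\eta^{-2}$ steps, each along a difference of two input points, does this with relative error $O(\eta)$.

## 4 Finite-Metric Capacitated $k$-median and $k$-means

**Theorem 4.1.** *Let $|X|=N\ge2$ and $\varepsilon,\delta\in(0,1)$. For either objective, Algorithm 1 with a suitable $T$ returns a weighted subset of $P$ of size*
$$O\!\left(\frac{k\log N+\log(1/\delta)}{\varepsilon^2}\right)$$
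*that is an $\varepsilon$-coreset of $P$ with probability at least $1-\delta$.*

The algorithm, claim and lemmas of this section apply to every metric space. Finiteness is used only to deduce Theorem 4.1 from them.

**Coreset Construction.** Let $A\in X^k$ be an $\alpha_0$-approximate unconstrained solution for $P$, where $1\le\alpha_0=O(1)$. Partition $P$ into $k$ clusters by nearest center in $A$. For an instance $w$, put
$$\Phi(w)=\sum_p w(p)\,d(p,A)^2.$$

> **Algorithm 1: Random Pairing, with target size $T\ge4k$.**
>
> Start with $w=P$. While the support $S$ of $w$ has size $s>T$, perform the following *round*.
>
> 1. Call $p\in S$ *light* if $w(p)\,d(p,A)^2\le2\Phi(w)/s$.
> 2. Within each cluster, split the light points arbitrarily into disjoint pairs, leaving at most one unpaired. Name the pairs $(p_j,q_j)$ so that $m_j:=w(p_j)\le w(q_j)$.
> 3. Draw independent uniform signs $\sigma_j\in\{-1,+1\}$. If fewer than half are $+1$, negate them all.
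> 4. Replace $w$ by $w'=w+\sum_j\sigma_jm_j(\mathbf 1_{q_j}-\mathbf 1_{p_j})$.
>
> **Output:** $w$.

**Claim 4.2.** *In every round, $w'$ is an instance supported in $S$, of size at most $15s/16$. Every pair satisfies*
$$m_j\,d(p_j,q_j)^2\le\tau:=8\Phi(w)/s.\tag{2}$$

*Proof.* Step 4 preserves the total weight, and keeps weights nonnegative because $m_j$ is the smaller weight of its pair. By Markov's inequality at least $s/2$ points are light, so there are at least $(s/2-k)/2\ge s/8$ pairs. At least half of them have $\sigma_j=+1$, and then $w'(p_j)=0$. Finally, $p_j$ and $q_j$ share a nearest center in $A$, so $d(p_j,q_j)^2\le2d(p_j,A)^2+2d(q_j,A)^2$. Both points are light, which gives (2). ∎

In particular, the output always has size at most $T$. Given the clusters and the distances $d(p,A)$, a round takes $O(s)$ operations, so all rounds together take $O(n)$.

### 4.1 Analysis

Put $\alpha=4\alpha_0$, and call an instance $w$ *good* if $\Phi(w)\le\alpha\,\mathrm{OPT}(w)$. Implicit constants may depend on $\alpha$.

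The proof has three lemmas. The first says that few dual solutions matter.

**Lemma 4.3 (Few dual solutions).** *Fix $S\subseteq P$ of size $s\ge k$ and $C\in X^k$. There is a set $\mathcal D_C$ of at most $s^{2k}$ feasible dual solutions that contains an optimal one for every instance supported in $S$ and every demand vector.*

The second bounds the error of one round for centers in a finite set.

**Lemma 4.4 (One round).** *Consider a round that starts from a good instance $w$ of size $s$. Let $Y\subseteq X$ be a nonempty finite set, fixed before the signs are drawn, and suppose that*
$$\theta:=\sqrt{\frac{k\ln(s|Y|)+\ln(1/\delta)}{s}}\le1.$$
*With probability at least $1-\delta/s^2$, for all $C\in Y^k$ and all demand vectors $h$,*
$$|\operatorname{cost}_{w'}(C,h)-\operatorname{cost}_w(C,h)|\lesssim\theta\operatorname{cost}_w(C,h).$$

The third adds up the errors. Say that a round starting at size $s$ *succeeds* if $w'$ is an $\varepsilon_s$-coreset of $w$, where
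$$\varepsilon_s=\frac{\varepsilon}{256}\left(\frac Ts\right)^{1/8}.$$

**Lemma 4.5 (All rounds).** *Suppose that, from every good instance of size $s>T$, a round succeeds with probability at least $1-\delta/s^2$. Then the output is an $\varepsilon$-coreset of $P$ with probability at least $1-\delta$.*

*Proof of Theorem 4.1.* Let $\gamma=\kappa\varepsilon$ for a small constant $\kappa\le1/20$, and set
$$T=\gamma^{-2}\big(2k\ln N+\ln(1/\delta)\big)\ge4k.$$
Apply Lemma 4.4 with $Y=X$. Since $T<s\le N$, we have $\theta\le\gamma(T/s)^{1/2}\le\gamma(T/s)^{1/8}$. For small enough $\kappa$, the relative error $O(\theta)$ is at most $\varepsilon_s$. Lemma 4.5 finishes the proof. ∎

### 4.2 Counting Dual Vertices: Proof of Lemma 4.3

We use the classical description of transportation bases by spanning trees. Adding one constant to all dual variables changes neither feasibility nor the objective, so we may require $\beta_1=0$. The resulting polyhedron does not depend on $w$ or $h$. It contains no line, since the direction $(u,\beta)$ of a line would satisfy $\beta_1=0$ and $u_p=\beta_i$ for all $p,i$. Hence the optimum is always attained at a vertex. Let $\mathcal D_C$ be the set of vertices.

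At a vertex, the tight constraints form a connected bipartite graph on $S\sqcup[k]$. Otherwise, we could shift all variables in a component not containing center $1$ slightly up or down and remain feasible.

Root a spanning tree of this graph at center $1$. Each center $i\ne1$ has a parent $p\in S$ and a grandparent $i'\in[k]$, and tightness gives
$$\beta_i=\beta_{i'}+d(p,c_{i'})^2-d(p,c_i)^2.$$
Thus the $k-1$ pairs $(p,i')$ determine $\beta$. Every $p$ lies in a tight constraint, so $u_p=\min_i\{d(p,c_i)^2+\beta_i\}$ is determined too. Therefore $|\mathcal D_C|\le(sk)^{k-1}\le s^{2k}$. ∎

### 4.3 Differentiating the Cost: Proof of Lemma 4.4

**The random event.** For each $C\in Y^k$ and $(u,\beta)\in\mathcal D_C$, define a vector $v$ indexed by the pairs:
$$v_j=m_j(u_{q_j}-u_{p_j}).$$
There are at most $(s|Y|)^{2k}$ such vectors, and they do not depend on the signs. Negating all signs does not change $|\langle\sigma,v\rangle|$. By Hoeffding's inequality (Lemma B.1) and a union bound,
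$$|\langle\sigma,v\rangle|\le4\theta\sqrt s\,\|v\|_2\qquad\text{for all these }v,\tag{3}$$
except with probability at most
$$2(s|Y|)^{2k}e^{-8\theta^2s}=2(s|Y|)^{-6k}\delta^8\le\delta/s^2.$$
Assume (3). The rest of the proof is deterministic.

**The derivative.** Fix $C\in Y^k$ and $h$. For $t\in[0,1]$, let
$$w_t=(1-t)w+tw',\qquad F(t)=\operatorname{cost}_{w_t}(C,h).$$
By Lemma 4.3,
$$F(t)=\max_{(u,\beta)\in\mathcal D_C}\Big\{\sum_{p\in S}w(p)u_p-h\cdot\beta+t\langle\sigma,v\rangle\Big\}.$$
So $F$ is continuous and piecewise linear. Fix $t\in(0,1)$ outside its finitely many breakpoints, and let $(u,\beta)$ attain the maximum at $t$. Then $F'(t)=\langle\sigma,v\rangle$ for the corresponding $v$.

**The norm of $v$.** Take an optimal primal assignment for $w_t$. Every $p\in S$ has weight $w_t(p)\ge(1-t)w(p)>0$. Let $r_p$ be the distance from $p$ to the nearest center that receives positive weight from $p$, and put $R=\sum_{p\in S}w(p)r_p^2$. Then
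$$\frac{\Phi(w)}{\alpha}\le\mathrm{OPT}(w)\le R\le\frac{F(t)}{1-t}.\tag{4}$$
The middle inequality holds because $r_p\ge d(p,C)$. The last holds because $p$ pays at least $w_t(p)r_p^2$ in the assignment.

If $c_i$ is the center defining $r_p$, complementary slackness gives $u_p=r_p^2+\beta_i$. By dual feasibility and the triangle inequality, every $q\in S$ satisfies
$$u_q-u_p\le d(q,c_i)^2-r_p^2\le2r_p\,d(p,q)+d(p,q)^2.$$
Apply this to the $j$th pair in both orders, writing $d_j=d(p_j,q_j)$. Together with (2), it gives
$$v_j^2\le8m_j^2d_j^2\max\{r_{p_j}^2,r_{q_j}^2\}+2m_j^2d_j^4
\le8\tau\big(w(p_j)r_{p_j}^2+w(q_j)r_{q_j}^2\big)+2\tau^2.$$
The pairs are disjoint and number at most $s/2$. Hence
$$\|v\|_2^2\le8\tau R+s\tau^2=8\tau\big(R+\Phi(w)\big)\le16\alpha\tau R\le\frac{128\alpha^2}{s}\cdot\frac{F(0)F(t)}{1-t},\tag{5}$$
where we used (4) and $\tau\le8\alpha\,\mathrm{OPT}(w)/s\le8\alpha F(0)/s$.

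**Integration.** Since $s>k$, we have $\Phi(w)>0$, so $F(t)>0$ by (4). From (3), (5) and $\sqrt{128}<12$,
$$\left|\frac{\mathrm d}{\mathrm dt}\sqrt{F(t)}\right|=\frac{|\langle\sigma,v\rangle|}{2\sqrt{F(t)}}\le24\alpha\theta\sqrt{\frac{F(0)}{1-t}}.$$
This holds at all but finitely many $t\in(0,1)$, and $\sqrt F$ is continuous on $[0,1]$. Since $\int_0^1(1-t)^{-1/2}\,\mathrm dt=2$,
$$\big|\sqrt{F(1)}-\sqrt{F(0)}\big|\le48\alpha\theta\sqrt{F(0)}.$$
As $\theta\le1$, it follows that $|F(1)-F(0)|\lesssim\theta F(0)$. ∎

### 4.4 Summing the Errors: Proof of Lemma 4.5

Every round starts at a size above $T$. By Claim 4.2, these sizes grow by a factor of at least $16/15$ when read backwards. So in every run,
$$\sum_{\text{rounds}}\varepsilon_s\le\frac{\varepsilon}{256}\sum_{i\ge0}\left(\frac{15}{16}\right)^{i/8}\le\frac\varepsilon2,$$
using $(15/16)^{1/8}\le1-1/128$. As long as all rounds have succeeded, the current instance therefore satisfies, for all $C$ and $h$,
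$$(1-\varepsilon/2)\operatorname{cost}_P(C,h)\le\operatorname{cost}_w(C,h)\le e^{\varepsilon/2}\operatorname{cost}_P(C,h).$$
Thus $w$ is an $\varepsilon$-coreset of $P$. It is also good, since (1) gives
$$\Phi(w)\le2\Phi(P)\le2\alpha_0\mathrm{OPT}(P)\le4\alpha_0\mathrm{OPT}(w).$$

For each integer $s$, at most one round starts at size $s$. The probability that such a round occurs and is the first to fail is therefore at most $\delta/s^2$. Summing over $s\ge2$ gives less than $\delta$. ∎

## 5 Euclidean Capacitated $k$-median and $k$-means

**Theorem 5.1.** *Let $P\subseteq\mathbb R^D$ and $\varepsilon,\delta\in(0,1)$. For either objective, Algorithm 1 with a suitable $T$ returns a weighted subset of $P$ of size*
$$O\big(k\varepsilon^{-4}\log(2k/\varepsilon)+\varepsilon^{-2}\log(1/\delta)\big)$$
*that is an $\varepsilon$-coreset of $P$ with probability at least $1-\delta$.*

We prove this for $k$-means when $X$ is any real Hilbert space. By Claim 2.2, this covers Euclidean $k$-median. The Hilbert space offers more centers than $\varphi(\mathbb R^D)$, but this worsens the approximation ratio of $A$ by a factor of at most $4$. Indeed, moving a center to its nearest input point at most doubles its distance to every input point. The algorithm never computes $\varphi$, since it uses only distances to $A$.

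### 5.1 Analysis

One more lemma is needed.

**Lemma 5.2 (Few centers).** *Let $S$ be a set of $s\ge2$ points in a real Hilbert space $X$, and let $0<\eta\le1$. There is a set $Y\subseteq X$ with $|Y|\le s^{3/\eta^2}$ such that, for every $c\in X$, there are $y\in Y$ and $b\in\mathbb R$ satisfying*
$$\Big|\,\|q-y\|^2+b-\|q-c\|^2\Big|\le5\eta\|q-c\|^2\quad\text{and}\quad\|q-y\|\le2\|q-c\|\qquad\text{for all }q\in S.$$

*Proof of Theorem 5.1.* Let $\gamma=\kappa\varepsilon$ for a small constant $\kappa\le1/20$, and set
$$T_0=k\gamma^{-4}\ln(k/\gamma),\qquad T=T_0+\gamma^{-2}\ln(1/\delta).$$
Consider a round starting from a good instance $w$ with support $S$ of size $s>T$. Let $\eta=(k\ln(s)/s)^{1/4}$. The functions $\ln(x)/\sqrt x$ and $\ln(x)/x$ decrease for $x\ge e^2$, and $e^2\le T_0\le(k/\gamma)^5$. Therefore
$$\eta^4\le\frac{k\ln T}{T}\sqrt{T/s}\le\frac{k\ln T_0}{T_0}\sqrt{T/s}\le5\gamma^4\sqrt{T/s},$$
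and so $\eta\le2\gamma(T/s)^{1/8}\le1/10$.

Take $Y$ from Lemma 5.2. Since $k\ln(s|Y|)\le4k\eta^{-2}\ln s=4\eta^2s$, the parameter of Lemma 4.4 satisfies
$$\theta\le2\eta+\sqrt{\ln(1/\delta)/s}\le5\gamma(T/s)^{1/8}\le1.$$
Assume the conclusion of that lemma, which holds with probability at least $1-\delta/s^2$.

Fix any $C\in X^k$ and $h$. Applying Lemma 5.2 to each center gives $C'=(y_1,\dots,y_k)\in Y^k$ and $b=(b_1,\dots,b_k)$. The constants $b_i$ add exactly $h\cdot b$ to the cost of every assignment with demands $h$. Hence, for both $\omega=w$ and $\omega=w'$,
$$|\operatorname{cost}_\omega(C',h)+h\cdot b-\operatorname{cost}_\omega(C,h)|\le5\eta\operatorname{cost}_\omega(C,h).$$
Write $a=\operatorname{cost}_w(C,h)$ and $a'=\operatorname{cost}_{w'}(C,h)$. The second inequality of Lemma 5.2 gives $\operatorname{cost}_w(C',h)\le4a$. The term $h\cdot b$ cancels when we compare the two instances, so
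$$
\begin{aligned}
|a'-a|&\le5\eta(a+a')+|\operatorname{cost}_{w'}(C',h)-\operatorname{cost}_w(C',h)|\\
&\le5\eta|a'-a|+10\eta a+O(\theta)\,a.
\end{aligned}
$$
Since $5\eta\le1/2$, we obtain $|a'-a|\lesssim(\eta+\theta)a\lesssim\gamma(T/s)^{1/8}a$. For small enough $\kappa$ the round succeeds, and Lemma 4.5 finishes the proof. ∎

### 5.2 Greedy Approximation of a Center: Proof of Lemma 5.2

Let $L=\lfloor\eta^{-2}\rfloor$, and let $Y$ consist of all points
$$p+\eta\sum_{\ell=1}^{L}\pm(q_\ell-p),\qquad p,q_1,\dots,q_L\in S.$$
Shorter sums are included by taking $q_\ell=p$. We have $|Y|\le s(2s)^L\le s^{3/\eta^2}$.

Given $c$, let $p$ be a nearest point of $S$, and put $r=\|c-p\|$. For every $q\in S$,
$$r\le\|q-c\|\qquad\text{and}\qquad\|q-p\|\le2\|q-c\|.$$
Start at $y=p$. While some step $y\leftarrow y\pm\eta(q-p)$ with $q\in S$ lowers $\|c-y\|^2$ by more than $\eta^2r^2$, take it. The initial value is $r^2$, so there are at most $L$ steps, and none if $r=0$. The final point thus lies in $Y$ and satisfies $\|c-y\|\le r$. This gives $\|q-y\|\le2\|q-c\|$.

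Expanding the stopping condition for both signs shows that, for every $q\in S$,
$$2|\langle c-y,q-p\rangle|\le\eta\big(\|q-p\|^2+r^2\big)\le5\eta\|q-c\|^2.$$
With $b=\|p-c\|^2-\|p-y\|^2$, we have the identity
$$\|q-y\|^2+b-\|q-c\|^2=2\langle c-y,q-p\rangle,$$
which proves the lemma. ∎

## A Related Work

Matching points, choosing a random sign for each pair, and iterating is a standard method in discrepancy theory [MWW93, Phi13]. Repeated random thinning also appears in [Tal90]. Discrepancy has been used for coresets in machine learning [KL19] and clustering [HHHW23], and iterated size reduction for clustering appears in [BJKW21].

Pairs preserve mass in [HHLX26, PSS26] as well. There, each independently sampled pair summarizes a whole cluster, whereas here a pair only exchanges weight between its two points. A union bound exploiting the structure of optimal capacitated assignments appears in the half-space argument of [EMZ19].

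The walk in Lemma 5.2 follows the perceptron argument [Nov62]. The closest clustering construction we know is in [CLS+22], which builds nets in the spans of small subsets of the input.

## B Concentration Inequality

**Lemma B.1 (Hoeffding [Hoe63]).** *Let $v\in\mathbb R^J$, and let $\sigma$ be uniform in $\{-1,+1\}^J$. For every $\lambda>0$,*
$$\Pr\big[\,|\langle\sigma,v\rangle|>\lambda\|v\|_2\,\big]\le2e^{-\lambda^2/2}.$$
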